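\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^d}
\newcommand{\D}{\mathcal D^{1,2}(\R^d)}
\newcommand{\Sd}{\mathsf S_d}
\newcommand{\Cd}{\mathsf C_d}
\newcommand{\F}{\mathsf F}
\newcommand{\Rr}{\mathsf R}
\newcommand{\T}{\mathsf T}
\newcommand{\K}{\mathsf K}
\newcommand{\Lo}{\mathsf L}
\newcommand{\ird}[1]{\int_{\R^d}#1\,dx}
\newcommand{\isd}[1]{\int_{\Sph}#1\,d\sigma}
\newcommand{\scal}[2]{\langle#1,#2\rangle}

\title{Sobolev and Hardy-Littlewood-Sobolev deficits:\\ a comparison without flows or compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Dolbeault and G.~Jankowiak bounded the Hardy-Littlewood-Sobolev deficit by the Sobolev deficit, and showed that the best constant in this comparison lies in $[\frac d{d+4}\,\Sd,\Sd)$, where $\Sd$ is Sobolev's constant. Their strict upper bound rests on a fast diffusion flow and on a compactness theorem. We give a short proof which needs neither. The flow is replaced by the Cauchy-Schwarz inequality, and compactness by Sobolev's inequality itself, applied to $2\,(d+1)$ explicit test functions. The same proof gives the strict bound for all fractional orders.
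\end{abstract}

\section{Introduction}\label{Sec:Intro}

E.H.~Lieb showed in \cite{Lieb} that the sharp Sobolev and Hardy-Littlewood-Sobolev inequalities follow from one another by duality. J.~Dolbeault found in \cite{Dol} that the two deficits can also be compared, by running a fast diffusion flow in dimension $d\ge5$. J.~Dolbeault and G.~Jankowiak then extended the comparison to all $d\ge3$ in \cite{DJ}, and estimated its best constant from both sides. Our purpose is to give an elementary proof of their theorem.

\medskip Let $d\ge3$, $p:=\frac{2\,d}{d-2}$ and $q:=p-1=\frac{d+2}{d-2}$, so that $p/q=\frac{2\,d}{d+2}$ is the H\"older conjugate of~$p$. We denote by $\|\cdot\|_r$ the $\mathrm L^r$ norm and by $\D$ the completion of $C_c^\infty(\R^d)$ for the norm $\|\nabla u\|_2$. The sharp Sobolev inequality of \cite{Aubin,Talenti} reads
\begin{equation}\label{Sobolev}
\|u\|_p^2\le\Sd\,\|\nabla u\|_2^2\quad\forall\,u\in\D\,,\qquad\Sd=\frac4{d\,(d-2)}\,|\Sph|^{-\frac2d}\,.
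\end{equation}
Functions are real valued and may change sign, with the convention $u^q:=|u|^{q-1}\,u$. Statements about $|u|^q$ are recovered by replacing $u$ with $|u|$.

\begin{thm}[{\cite[Theorem~1]{DJ}}]\label{Thm:Main}
Let $d\ge3$. There is a smallest constant $\Cd$ such that
\begin{equation}\label{Main}
\Sd\,\|u^q\|_{\frac{2\,d}{d+2}}^2-\ird{u^q\,(-\Delta)^{-1}u^q}\le\Cd\,\|u\|_p^{\frac8{d-2}}\,\Big[\Sd\,\|\nabla u\|_2^2-\|u\|_p^2\Big]
\end{equation}
for all $u\in\D$, and it satisfies
\[
\frac d{d+4}\,\Sd\le\Cd<\Sd\,.
\]
\end{thm}

The bound $\Cd\le\Sd$ comes from the expansion of a square, as in \cite{DJ}, and the difficulty lies in the strict inequality. In Section~\ref{Sec:Square} we observe that the Cauchy-Schwarz inequality bounds this square from below, which settles the case of a Sobolev deficit bounded away from zero. In Section~\ref{Sec:Linearization} we linearize the square near an optimal function. This gives a local improvement and, at the same time, the lower bound on $\Cd$. In Section~\ref{Sec:Small} we show that a suitably centered function with small deficit is close to that optimal function, and we conclude. Besides~\eqref{Sobolev}, we only use the stereographic projection and the spectrum of the Laplacian on the sphere. The classification of the optimal functions is not needed, and every constant could be computed from Taylor remainders in one real variable. For completeness, the classical centering lemma is proved in Appendix~\ref{Sec:Centering}.

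\medskip The argument hardly depends on the order of the operator. For $0<s<d/2$, let $\mathsf S_{d,s}$ be the best constant in $\|u\|_{2d/(d-2s)}^2\le\mathsf S_{d,s}\,\|(-\Delta)^{s/2}u\|_2^2$ on $\dot{\mathrm H}^s(\R^d)$.

\begin{thm}\label{Thm:Fractional}
Let $d\ge2$, $0<s<d/2$, $p=\frac{2\,d}{d-2\,s}$ and $q=p-1$. The smallest constant $\mathsf C_{d,s}$ such that
\[
\mathsf S_{d,s}\,\|u^q\|_{p/q}^2-\ird{u^q\,(-\Delta)^{-s}u^q}\le\mathsf C_{d,s}\,\|u\|_p^{2\,(q-1)}\,\Big[\mathsf S_{d,s}\,\|(-\Delta)^{s/2}u\|_2^2-\|u\|_p^2\Big]
\]
for all $u\in\dot{\mathrm H}^s(\R^d)$ satisfies $\frac{d-2\,s+2}{d+2\,s+2}\,\mathsf S_{d,s}\le\mathsf C_{d,s}<\mathsf S_{d,s}$.
\end{thm}

G.~Jankowiak and V.H.~Nguyen proved in \cite{JN} the non-strict bounds for all $s$, and the strict one for $s<1$. They asked whether this restriction is technical. Theorem~\ref{Thm:Fractional}, which is proved in Section~\ref{Sec:Fractional}, shows that it is.

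\medskip We end with some comments on earlier work. In \cite{DJ}, the inequality $\Cd<\Sd$ is derived from a differential inequality along the flow, justified by the extinction profiles of \cite{dPS}, and from the compactness of optimizing sequences \cite{Lieb}. The proof in \cite{JN} follows the same route with a fractional flow, and we do not know of another one. E.~Carlen placed the non-strict bound in a general theory of Legendre duality in \cite{Carlen}; see also the review \cite{DE}.

The splitting into a local and a global estimate, and the use of a spectral gap in the former, come from G.~Bianchi and H.~Egnell \cite{BE}. A constructive version of their global step, based on rearrangements, was obtained in \cite{DEFFL}. Local estimates of the square considered below are familiar in the stability theory of critical points \cite{CFM}.

Section~\ref{Sec:Small} adapts an idea of J.~Hersch \cite{Hersch}, S.-Y.A.~Chang and P.C.~Yang \cite{CY}, and R.L.~Frank and E.H.~Lieb \cite{FL}: fix the center of mass, multiply by the coordinate functions of the sphere, and sum. In \cite{FL} this is done in the second variation at an exact optimizer. We do it with a finite step, for an arbitrary function. Finite variations of this type also appear in the study of constrained critical points by J.~Wei, Z.~Yan and Z.~Ye \cite{WYY1}. The resulting Lemma~\ref{Lem:Small} is much weaker than the improved Sobolev inequality of \cite{CY}, whose sharp form was recently established in \cite{WYY2}. Its merit is that it has a direct proof of a few lines and suffices here.

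\section{A square and the Cauchy-Schwarz inequality}\label{Sec:Square}

We equip $\D$ with the scalar product $\scal u\varphi:=\Sd\ird{\nabla u\cdot\nabla\varphi}$ and the associated norm $\|\cdot\|$, so that \eqref{Sobolev} becomes $\|u\|_p\le\|u\|$. By \eqref{Sobolev} and Riesz' theorem, $\T u:=\Sd^{-1}\,(-\Delta)^{-1}u^q$ is the element of $\D$ determined by
\[
\scal{\T u}\varphi=\ird{u^q\,\varphi}\quad\forall\,\varphi\in\D\,.
\]
Both sides of \eqref{Main} are homogeneous of degree $2\,q$. Hence it is enough to consider \emph{normalized} functions, that is, functions with $\|u\|_p=1$. For such a function we set
\[
\F:=\|u\|^2-1\ge0\quad\mbox{and}\quad\Rr:=\|u-\T u\|^2\,.
\]

\begin{lem}\label{Lem:Square}
If $u$ is normalized, then the left-hand side of \eqref{Main} is equal to $\Sd\,(\F-\Rr)$, and
\begin{equation}\label{CS}
\Rr\ge\frac{\F^2}{1+\F}\,.
\end{equation}
\end{lem}

\begin{proof}
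The left-hand side of \eqref{Main} is $\Sd\,(1-\|\T u\|^2)$. Since $\scal{\T u}u=1$, we have $\Rr=\F-1+\|\T u\|^2$, which is the first claim. For the same reason, $\F=\scal{u-\T u}u\le\sqrt{\Rr\,(1+\F)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}, part 1: reduction to a quotient]
By Lemma~\ref{Lem:Square}, Inequality~\eqref{Main} amounts to $\Rr\ge(1-\Cd/\Sd)\,\F$ for all normalized functions. Therefore it holds, with optimal constant
\begin{equation}\label{eta}
\Cd=(1-\eta)\,\Sd\,,\qquad\eta:=\inf\big\{\Rr/\F\,:\,\|u\|_p=1\,,\ \F>0\big\}\ge0\,.
\end{equation}
It remains to show that $0<\eta\le\frac4{d+4}$.
\end{proof}

Estimate~\eqref{CS} takes the place of the flow. It says that $\F-\Rr\le\F/(1+\F)$, which is stronger than the bound $\F-\Rr\le\sqrt{1+2\,\F}-1$ used in \cite[Section~4]{DJ} to rule out $\Cd=\Sd$.

\section{Linearization on the sphere}\label{Sec:Linearization}

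Let $d\sigma$ be the uniform probability measure on $\Sph\subset\R^{d+1}$. To $u\in\D$ we associate a function $w$ on $\Sph$ by the stereographic projection:
\[
u(x)=u_\star(x)\,w\big(\omega(x)\big)\,,\qquad\omega(x):=\Big(\frac{2\,x}{1+|x|^2},\frac{1-|x|^2}{1+|x|^2}\Big)\,,
\]
where $u_\star$ is the positive normalized multiple of $(1+|x|^2)^{-d/p}$. We recall the standard properties of this change of variables (see for instance \cite{Beckner,FL}). The image of $u_\star^p\,dx$ under $\omega$ is $d\sigma$, so that $\|u\|_p=\|w\|_p$. The map $u\mapsto w$ is an isometry from $\D$ onto $\mathrm H^1(\Sph)$, with
\[
\|w\|^2=\frac{q-1}d\isd{|\nabla w|^2}+\isd{w^2}\,.
\]
In particular $\|w\|_p\le\|w\|$. The function $\T u$ is mapped to $\K(w^q)$, where $\K$ is defined by
\[
\scal{\K h}\varphi=\isd{h\,\varphi}\quad\forall\,\varphi\in\mathrm H^1(\Sph)\,,\qquad\mbox{so that}\quad\|\K h\|\le\|h\|_{p/q}\,.
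\]
Thus $\F=\|w\|^2-1$ and $\Rr=\|w-\K(w^q)\|^2$. On spherical harmonics of degree $k$, the operator $\K$ is the multiplication by $1/\alpha_k$, where $\alpha_k=1+\frac{q-1}d\,k\,(k+d-1)$ is increasing in $k$ and
\begin{equation}\label{alpha}
\alpha_0=1\,,\qquad\alpha_1=q\,,\qquad\alpha_2=\frac{d+4}d\,q\,.
\end{equation}

The linearization of $w\mapsto w-\K(w^q)$ at $w=1$ is $\Lo:=\mathrm{Id}-q\,\K$, a bounded self-adjoint operator on $\mathrm H^1(\Sph)$. For $k\ge2$, its eigenvalues $1-q/\alpha_k$ lie in $[\nu,1)$, with
\[
\nu:=1-\frac q{\alpha_2}=\frac4{d+4}\,.
\]
If $g\neq0$ has no component of degree $0$ or $1$, we therefore have
\begin{equation}\label{Gap}
\scal{\Lo g}g\ge\nu\,\|g\|^2\quad\mbox{and}\quad\nu\le\mathsf Q[g]:=\frac{\|\Lo g\|^2}{\scal{\Lo g}g}\le1\,,
\end{equation}
and $\mathsf Q[g]=\nu$ if $g$ is a spherical harmonic of degree $2$.

We say that $w$ is \emph{centered} if
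\[
\isd{\omega_j\,|w|^p}=0\quad\forall\,j=1,\ldots,d+1\,.
\]
From now on $\gamma:=\min\{1,q-1\}$. The constants $C$, and those implied by $O(\cdot)$, depend only on~$d$.

\begin{lem}\label{Lem:Local}
There is $\varepsilon=\varepsilon(d)\in(0,1]$ with the following property. Let $w=1+f$ be normalized and centered, with $0<\|f\|\le\varepsilon$, and let $g$ be the projection of $f$ onto the spherical harmonics of degree at least $2$. Then $g\neq0$, $\F>0$ and
\[
\Rr/\F=\mathsf Q[g]+O(\|f\|^\gamma)\,.
\]
\end{lem}

\begin{proof}
For any $z\in\R$ we have
\begin{align*}
\big|(1+z)^q-1-q\,z\big|&\le C\,\big(|z|^{1+\gamma}+|z|^q\big)\,,\\
\big||1+z|^p-1-p\,z-\tfrac12\,p\,q\,z^2\big|&\le C\,\big(|z|^{2+\gamma}+|z|^p\big)\,,
\end{align*}
by Taylor's formula if $|z|\le1/2$, and by comparing the growth rates otherwise. Since $1+\gamma\le q$ and $\|f\|_p\le\|f\|\le1$, H\"older's inequality gives
\begin{align}
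w^q&=1+q\,f+O(\|f\|^{1+\gamma})\quad\mbox{in }\mathrm L^{p/q}(\Sph)\,,\label{Taylor1}\\
|w|^p&=1+p\,f+\tfrac12\,p\,q\,f^2+O(\|f\|^{2+\gamma})\quad\mbox{in }\mathrm L^1(\Sph)\,.\label{Taylor2}
\end{align}
Applying $\K$ to \eqref{Taylor1}, we obtain
\[
w-\K(w^q)=\Lo f+O(\|f\|^{1+\gamma})\quad\mbox{in }\mathrm H^1(\Sph)\,.
\]
Integrating \eqref{Taylor2}, we obtain $2\isd f=-\,q\isd{f^2}+O(\|f\|^{2+\gamma})$, whence
\[
\F=\|f\|^2+2\isd f=\scal{\Lo f}f+O(\|f\|^{2+\gamma})\,.
\]
Finally, $|w|^p-1$ is orthogonal to $1,\omega_1,\ldots,\omega_{d+1}$. By \eqref{Taylor2}, the integrals of $f$ against these functions are $O(\|f\|^2)$, that is, $\|f-g\|=O(\|f\|^2)$. Altogether,
\[
\Rr=\|\Lo g\|^2+O(\|f\|^{2+\gamma})\quad\mbox{and}\quad\F=\scal{\Lo g}g+O(\|f\|^{2+\gamma})\,.
\]
If $\varepsilon$ is small, then $\|g\|\ge\|f\|/2$ and, by \eqref{Gap}, $\F\ge\nu\,\|f\|^2/8$. Since $\mathsf Q[g]\le1$, we also have $\Rr-\mathsf Q[g]\,\F=O(\|f\|^{2+\gamma})$, and it remains to divide by $\F$.
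\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}, part 2: the lower bound]
Let $Y\neq0$ be a spherical harmonic of degree $2$. The function $w=(1+t\,Y)/\|1+t\,Y\|_p$ is normalized, and it is centered because it is even. It tends to $1$ as $t\to0$, and $g$ is a multiple of $Y$. By Lemma~\ref{Lem:Local}, $\Rr/\F\to\nu$. Hence $\eta\le\frac4{d+4}$, which means that $\Cd\ge\frac d{d+4}\,\Sd$.
\end{proof}

\section{Small deficits and the center of mass}\label{Sec:Small}

Estimate~\eqref{CS} is useful when $\F$ is not small, and Lemma~\ref{Lem:Local} when $w$ is close to $1$. The next result shows that, for centered functions, there is no other case.

\begin{lem}\label{Lem:Small}
Let $w$ be normalized and centered, with $\overline w:=\isd w\ge0$ and $0<\F\le1$. Then
\[
\|w-1\|\le C\,\F^{1/6}\,.
\]
\end{lem}

\begin{proof}
We apply Sobolev's inequality to the functions $(1\pm t\,\omega_j)\,w$, with $0<t\le1/2$. Let $m_j:=\isd{\omega_j^2\,|w|^p}$, so that $\sum_jm_j=1$. We expand $(1\pm t\,\omega_j)^p$ in $t$ and integrate against the probability measure $|w|^p\,d\sigma$. The linear term drops out because $w$ is centered, and we get, uniformly in $w$,
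\[
\|(1\pm t\,\omega_j)\,w\|^2\ge\|(1\pm t\,\omega_j)\,w\|_p^2=\Big(1+\tfrac12\,p\,q\,m_j\,t^2+O(t^3)\Big)^{2/p}=1+q\,m_j\,t^2+O(t^3)\,.
\]
The average of the left-hand side over the two signs is $1+\F+t^2\,\|\omega_j\,w\|^2$. A sum over $j$ gives
\begin{equation}\label{Lower}
\sum_{j=1}^{d+1}\|\omega_j\,w\|^2\ge q-C\,t-(d+1)\,\frac{\F}{t^2}\,.
\end{equation}

On the other hand, $\sum_j\omega_j^2=1$ and $\sum_j|\nabla\omega_j|^2=d$, so that $\sum_j|\nabla(\omega_j\,w)|^2=|\nabla w|^2+d\,w^2$. By \eqref{alpha}, we also know that $\isd{w^2}\le\overline w^2+\frac1q\,\|w-\overline w\|^2=\|w\|^2-\frac{q-1}q\,\|w-\overline w\|^2$. Hence
\begin{equation}\label{Upper}
\sum_{j=1}^{d+1}\|\omega_j\,w\|^2=\|w\|^2+(q-1)\isd{w^2}\le q\,\|w\|^2-c\,\|w-\overline w\|^2
\end{equation}
with $c=(q-1)^2/q>0$. Since $\|w\|^2=1+\F$, the constant $q$ cancels between \eqref{Lower} and \eqref{Upper}:
\[
c\,\|w-\overline w\|^2\le q\,\F+(d+1)\,\frac{\F}{t^2}+C\,t\,.
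\]
The choice $t=\frac12\,\F^{1/3}$ yields $\|w-\overline w\|\le C\,\F^{1/6}$. We conclude by noticing that
\[
|1-\overline w|=\big|\,\|w\|_p-\|\overline w\|_p\big|\le\|w-\overline w\|_p\le\|w-\overline w\|\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}, part 3: the strict upper bound]
By Lemmas~\ref{Lem:Small} and~\ref{Lem:Local} and by \eqref{Gap}, there is $\delta=\delta(d)\in(0,1]$ such that $\Rr/\F\ge\nu/2$ whenever $w$ is normalized and centered, $\overline w\ge0$ and $0<\F\le\delta$. If $\F\ge\delta$, then $\Rr/\F\ge\delta/(1+\delta)$ by \eqref{CS}. Hence
\begin{equation}\label{Final}
\Rr\ge\min\Big\{\frac\nu2,\frac\delta{1+\delta}\Big\}\,\F
\end{equation}
for all normalized, centered $w$ with $\overline w\ge0$.

Now let $u\in C_c^\infty(\R^d)$ be normalized. The quantities $\|u\|_p$, $\F$ and $\Rr$ are unchanged if $u$ is replaced by $\pm\,\lambda^{d/p}\,u(a+\lambda\,\cdot)$, with $a\in\R^d$ and $\lambda>0$. By Lemma~\ref{Lem:Centering}, we can choose $a$ and $\lambda$ so that $w$ is centered, and then the sign so that $\overline w\ge0$. Thus \eqref{Final} holds for $u$. It extends by density to every normalized $u\in\D$, because $u\mapsto u^q$ is continuous from $\mathrm L^p$ to $\mathrm L^{p/q}$. This proves that $\eta>0$, that is, $\Cd<\Sd$, and the proof of Theorem~\ref{Thm:Main} is complete.
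\end{proof}

\begin{remark}
The lower bound is strict as well. To see this, we borrow the third order expansion that T.~K\"onig used for the Bianchi-Egnell constant in \cite{Konig}. In part~2, take $Y=\omega_1\,\omega_2+\omega_2\,\omega_3+\omega_3\,\omega_1$, for which $b:=q\,(q-1)\isd{Y^3}>0$. With $N:=\|1+t\,Y\|_p$, we have
\begin{align*}
N^2\,\F&=\nu\,\|Y\|^2\,t^2-\tfrac13\,b\,t^3+O(t^4)\,,\\
N\,\big(w-\K(w^q)\big)&=\nu\,t\,Y-\tfrac12\,q\,(q-1)\,t^2\,\K\big(Y^2-\|Y\|_2^2\big)+O(t^3)\,.
\end{align*}
Hence $N^2\,\Rr=\nu^2\,\|Y\|^2\,t^2-\nu\,b\,t^3+O(t^4)$, and $\Rr-\nu\,\F=-\,\frac23\,\nu\,b\,t^3+O(t^4)$ is negative for small $t>0$. Therefore $\Cd>\frac d{d+4}\,\Sd$.
\end{remark}

\section{Fractional and logarithmic inequalities}\label{Sec:Fractional}

\begin{proof}[Proof of Theorem~\ref{Thm:Fractional}]
We use the new values of $p$ and $q$, the norm $\|u\|^2:=\mathsf S_{d,s}\,\|(-\Delta)^{s/2}u\|_2^2$, and $\T u:=\mathsf S_{d,s}^{-1}\,(-\Delta)^{-s}u^q$. Constants now depend on $d$ and $s$. By \cite{Lieb,Beckner}, the change of variables of Section~\ref{Sec:Linearization} is an isometry onto $\mathrm H^s(\Sph)$, with
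\[
\|w\|^2=\sum_{k\ge0}\alpha_k\,\|w_k\|_2^2\,,\qquad\alpha_0=1\,,\qquad\frac{\alpha_{k+1}}{\alpha_k}=\frac{d+2\,s+2\,k}{d-2\,s+2\,k}\,,
\]
where $w_k$ is the component of $w$ of degree $k$. Again $\alpha_k$ is increasing and $\alpha_1=q$, while $\nu=1-q/\alpha_2=\frac{4\,s}{d+2\,s+2}$. The only step above which used the local form of the norm is \eqref{Upper}, so it is enough to bound the sum in \eqref{Upper} by its right-hand side, for some $c>0$.

The quadratic form $w\mapsto\sum_j\|\omega_j\,w\|^2$ is invariant under $\mathrm O(d+1)$. By Schur's lemma, spherical harmonics of different degrees are orthogonal with respect to it. Since $\omega_j\,w_k$ is a polynomial of degree at most $k+1$, we have
\[
\sum_j\|\omega_j\,w_k\|^2\le\alpha_{k+1}\sum_j\|\omega_j\,w_k\|_2^2=\frac{\alpha_{k+1}}{\alpha_k}\,\|w_k\|^2\,.
\]
The ratio $\alpha_{k+1}/\alpha_k$ is equal to $q$ for $k=0$ and is strictly decreasing in $k$. Summing over $k$ gives the required bound, with $c=q-\alpha_2/\alpha_1>0$.
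\end{proof}

\begin{remark}
The two-dimensional statement \cite[Theorem~2]{DJ} makes no claim about the best constant and reduces to a single square. This is known (see \cite{DEJ,DE}), and we only record the computation. On $\R^2$, let $\mu:=\pi^{-1}\,(1+|x|^2)^{-2}$, $f\in C_c^\infty(\R^2)$, $M:=\int e^f\mu\,dx$, $h:=e^f\mu/M$ and $\psi:=(-\Delta)^{-1}(h-\mu)$. We have $8\,\pi\,(-\Delta)^{-1}\mu=\log(\pi\,\mu)$ and $4\,\pi\int\mu\,(-\Delta)^{-1}\mu\,dx=-1$. Since $h-\mu$ has zero integral, the logarithmic Hardy-Littlewood-Sobolev deficit is
\[
\int h\log h\,dx-4\,\pi\int h\,(-\Delta)^{-1}h\,dx+1+\log\pi=\int f\,h\,dx-\log M-4\,\pi\,\|\nabla\psi\|_2^2\,.
\]
The Onofri deficit $\frac1{16\,\pi}\,\|\nabla f\|_2^2+\int f\,\mu\,dx-\log M$ exceeds it by $\frac1{16\,\pi}\,\|\nabla f-8\,\pi\,\nabla\psi\|_2^2\ge0$.
\end{remark}

\appendix
\section{Centering by translations and dilations}\label{Sec:Centering}

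The following fact goes back to \cite{Hersch}. The variational proof given here is the construction of the conformal barycenter of A.~Douady and C.J.~Earle \cite{DouadyEarle}, written on $\R^d$.

\begin{lem}\label{Lem:Centering}
Let $u\in C_c^\infty(\R^d)$ be normalized. There are $a\in\R^d$ and $\lambda>0$ such that the function on $\Sph$ associated with $\tilde u:=\lambda^{d/p}\,u(a+\lambda\,\cdot)$ is centered.
\end{lem}

\begin{proof}
Let
\[
\Psi(a,\lambda):=\ird{\log\Big(\lambda+\frac{|x-a|^2}\lambda\Big)\,|u|^p}\,,\qquad\ell(a):=\ird{\log|x-a|\;|u|^p}\,.
\]
The function $\ell$ is continuous and tends to $+\infty$ as $|a|\to\infty$. The function $\Psi$ is smooth and
\[
\Psi(a,\lambda)\ge\max\big\{\ell(a)\,,\ \log\lambda\,,\ 2\,\ell(a)-\log\lambda\big\}\,,
\]
so it attains its minimum on $\R^d\times(0,\infty)$. At a minimum point, a change of variables gives
\[
0=\lambda\,\big(-\nabla_a\Psi\,,\ \partial_\lambda\Psi\big)=\ird{\omega(x)\,|\tilde u(x)|^p}\,,
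\]
which is the centering condition.
\end{proof}

\end{document}
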